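\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\BC}{\mathcal{BC}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
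\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}

\title{Cartesian Diagrams of Rapoport--Zink Towers and Local Shtukas in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scholze--Weinstein and Hedayatzadeh showed that the exterior powers of a one-dimensional $p$-divisible group give Cartesian diagrams of Rapoport--Zink towers over universal covers. We extend this to every dimension, every prime and every polynomial representation that is non-trivial on $\SL_h$, and to local Shimura varieties of split groups. For arbitrary reductive groups and arbitrary bounds we give a necessary and sufficient condition. For split groups we then determine the irreducible representations whose diagram is Cartesian for all bounds, and the bounds whose diagram is Cartesian for all representations with central kernel.
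\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime $p$ and a $p$-divisible group $H$, of height $h$ and dimension $d$, over an algebraically closed field $k$ of characteristic $p$. Its universal cover has an adic generic fiber $\tilde H^{\ad}_\eta$. On perfectoid algebras this is the space $\BC(\CE_H)$ of global sections of a vector bundle $\CE_H$, of rank $h$ and degree $d$, on the Fargues--Fontaine curve. By \cite{SW13}, the Rapoport--Zink tower at infinite level $\CM_H^\infty$ is a locally closed subspace of $(\tilde H^{\ad}_\eta)^h$.

When $d=1$, the exterior powers $\wedge^rH$ are again $p$-divisible groups, and taking $r\times r$ minors gives a diagram
\begin{equation}\label{wedge}
\vcenter{\xymatrix{\CM_H^\infty\ar[r]\ar[d]&\CM^\infty_{\wedge^rH}\ar[d]\\
(\tilde H^{\ad}_\eta)^h\ar[r]^-{\Lambda_r}&\big((\widetilde{\wedge^rH})^{\ad}_\eta\big)^{\binom hr}}}
\end{equation}
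Scholze and Weinstein proved that it is Cartesian for $r=h$ \cite[Theorem 6.4.1]{SW13}, and Weinstein gave a version of that case for formal schemes \cite[Theorem 2.7.3]{We}. The main theorem of Hedayatzadeh \cite{He} says that it is Cartesian for all $r$ when $p$ is odd.

In this paper we drop the restrictions on the dimension, the prime, the representation and the group. If $d>1$, then $\wedge^r\CE_H$ need not come from a $p$-divisible group, but the upper right corner still makes sense as a moduli space of local shtukas \cite{SW20}. Write $\CE_H=\CE_b$ and $\mu=(1^d,0^{h-d})$. Any non-constant polynomial representation $f:\GL_h\to\GL_N$ then gives a diagram of diamonds
\begin{equation}\label{schur}
\vcenter{\xymatrix{\CM_H^\infty\ar[r]\ar[d]&\CM_{f(b),f\mu}\ar[d]\\
\BC(\CE_H)^h\ar[r]&\BC(\CE_{f(b)})^N}}
\end{equation}
We prove that \emph{it is Cartesian if and only if $f$ is non-trivial on $\SL_h$ or $d\le1$} (Corollary \ref{RZ}). So the exterior powers with $r<h$ work in every dimension, while the determinant fails as soon as $d\ge2$. This is a case of Theorem \ref{minuscule}, which treats minuscule cocharacters of arbitrary reductive groups. There the matrices underlying the bottom row are replaced by a reductive monoid. We also obtain \eqref{wedge} as a Cartesian diagram of adic spaces for $p=2$ (Theorem \ref{adic}).

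One would like to drop the last hypothesis, that the bound $\mu$ is minuscule. The resulting statement is false already for $\wedge^2$ and $h=4$. Theorem \ref{criterion} gives the exact condition for any group and any bound. For split groups we answer the two questions that it raises.
\begin{enumerate}[(1)]
\item \emph{Which irreducible representations of dimension $>1$ give a Cartesian diagram for every bound?} They are the standard representations of types $A_n$, $B_n$, $C_n$ and their duals, all those of type $A_1$, the symmetric powers and their duals in type $A_2$, and the two fundamental representations of type $G_2$ (Theorem \ref{allbounds}).
\item \emph{Which bounds give a Cartesian diagram for every representation with central kernel?} The obstructions are the cocharacters $\lambda\not\le\mu$ occurring in the bottom left corner that are shorter than $\mu$ for an invariant Euclidean norm, or that have the same length and, in some central quotient, the same kernel (Theorem \ref{allreps}).
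\end{enumerate}

The reduction to a question about weights is short, given the known description of the modifications of the trivial bundle \cite{CS,Vi}. In the minuscule case the point is that a representation with central kernel remembers the length of a cocharacter, and a minuscule cocharacter is the shortest in its class. Most of the work goes into (1) and (2). For (1) we find the edges that disconnect a weight diagram. For (2) we construct representations whose weights are distributed almost radially. As a byproduct, any two primitive cocharacters of equal length become conjugate in some representation with central kernel (Lemma \ref{tie}). At the end we make the diagram of period morphisms Cartesian, a problem mentioned in the introduction of \cite{He}. All our results concern generic fibers, and we claim nothing about integral models.

Several ideas come from elsewhere. Monoids are an established way of bounding modifications, see for instance \cite{BNS}. Sums of squares are used to recover numbers from their $r$-fold sums in \cite{SS}. Our radial characters are close to the wrapping map of Dooley and Wildberger \cite{DW}. Functoriality of local Shimura varieties for central quotients and closed embeddings is studied in \cite{Sh,PR}. Louren\c co, Richarz, Viehmann and Wedhorn \cite{LRVW} treat the related problem of cutting out a Schubert variety by a small test set of representations. The representations with a totally ordered, multiplicity-free set of weights, which form part of the list in (1), appear in \cite{NO}.

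\section{Preliminaries}

\subsection{Cocharacters and invariant quadratic forms}

This subsection compares the dominance orders of two groups by means of a quadratic form.

Let $G$ be a connected reductive group over $\Qp$ and $T$ a maximal torus defined over $\Qp$. Roots and cocharacters are taken over $\overline{\mathbb Q}_p$. We fix simple roots $\alpha_i$. We write $W$ for the Weyl group, $Q^\vee$ for the coroot lattice, $\Fa$ for its real span and $\Gamma$ for the Galois group of $\Qp$, and we put $\pi_1(G)=X_*(T)/Q^\vee$.

For dominant $\lambda,\mu$, the relation $\lambda\le\mu$ means that $\mu-\lambda$ is a sum of simple coroots. Equivalently, $\mu-\lambda\in Q^\vee$ and $\lambda$ lies in the convex hull of $W\mu$. Other cocharacters are compared through their dominant conjugates. A dominant minuscule $\mu$ is the least dominant element of $\mu+Q^\vee$.

For a representation $V$, let $V(\lambda)$ be the decreasing list of the weights of $\lambda$ on $V$. For $\GL(V)$, the relation $a\le a'$ says that the two lists have the same sum and that each partial sum of $a$ is at most that of $a'$. Given equal sums, this is equivalent to $\sum_j(a_j-y)_+\le\sum_j(a'_j-y)_+$ for all $y\in\BR$, where $y_+=\max(y,0)$.

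\begin{lem}\label{quad}
Let $q$ be a $W$-invariant positive semidefinite quadratic form on $X_*(T)_\BR$. If $\lambda\le\mu$ are dominant, then $q(\mu)\ge q(\lambda)+q(\mu-\lambda)$.
\end{lem}

\begin{proof}
By invariance under the reflection in $\alpha_i$, the associated bilinear form satisfies $(\lambda,\alpha_i^\vee)=\frac12\pr{\alpha_i}{\lambda}q(\alpha_i^\vee)\ge0$. Hence $(\lambda,\mu-\lambda)\ge0$.
\end{proof}

Let $f:G\to G'$ be a homomorphism of connected reductive groups. We call it \emph{almost faithful} if it kills no coroot, or equivalently if its kernel is central. Choose a maximal torus $T'\supset f(T)$, with Weyl group $W'$, and a $W'$-invariant positive definite form $q'$ on $X_*(T')_\BR$. Put $q_f(\lambda)=q'(f\lambda)$. Since $f$ preserves conjugacy, $f(W\lambda)\subset W'f\lambda$, so $q_f$ is $W$-invariant.

\begin{lem}\label{push}
Let $\lambda,\mu$ be dominant.
\begin{enumerate}[(1)]
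\item If $\lambda\le\mu$, then $f\lambda\le f\mu$.
\item If $f\lambda\le f\mu$, then $q_f(\lambda)\le q_f(\mu)$, with equality only if $f\lambda$ and $f\mu$ are conjugate.
\item The radical of $q_f$ on $\Fa$ is spanned by the simple coroots killed by $f$.
\item If $\mu\le\lambda$ and $f\lambda\le f\mu$, then $f$ kills every simple coroot occurring in $\lambda-\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the description by convex hulls and the functoriality of $\pi_1$. Part (2) is Lemma \ref{quad} for $q'$. The radical in (3) is the kernel of $f$ on $\Fa$. It is $W$-stable, hence spanned by a union of irreducible components of the coroot system. In (4), part (2) and Lemma \ref{quad} give $q_f(\lambda-\mu)=0$, and (3) applies.
\end{proof}

\subsection{Reductive monoids}

Here we collect the few facts about monoids that we need.

A \emph{reductive monoid} is an affine, geometrically integral algebraic monoid $M$ over $\Qp$ whose unit group $G$ is reductive. We fix an embedding of $M$ as a closed submonoid of some $\End(V_0)$. Then $G$ is the dense open subset on which $\delta=\det|_M$ is invertible \cite[Chapter 3]{Re}.

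\begin{dfn}
A cocharacter $\lambda$ of $G$ is \emph{effective} if it extends to a morphism $\mathbb A^1\to M$, that is, if $V_0(\lambda)$ has no negative entry. A homomorphism $f:M\to M'$ of reductive monoids is \emph{local} if $f^{-1}(G')=G$.
\end{dfn}

The effective cocharacters of $T$ are the lattice points of a $W$-stable rational convex cone, the \emph{effective cone}. In particular, if $\mu$ is effective, so is every $\lambda\le\mu$. Homomorphisms of monoids preserve effectivity.

\begin{lem}\label{local}
\begin{enumerate}[(1)]
\item If $f:M\to M'$ is not local, there is a non-unit $e\in M(\Qp)$ with $f(e)=1$.
\item If $V\ne0$ is a representation of $G$, then $V\otimes\delta^m$ extends to a local homomorphism $M\to\End(V)$ for $m\gg0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $x\in M(\overline{\mathbb Q}_p)$ be a non-unit with invertible image. Since $G$ is dense, $x$ is the value at $z=0$ of a point of $M(\overline{\mathbb Q}_p[[z]])\cap G(\overline{\mathbb Q}_p((z)))$. By the Cartan decomposition, $x=g_1\lambda(0)g_2$ with $g_1,g_2$ units and $\lambda\in X_*(T)$ effective. The idempotent $\lambda(0)$ is a non-unit. Its image is an invertible idempotent, hence is $1$. The Galois conjugates of $\lambda(0)$ lie in the closure of $T$, so they commute. Take for $e$ their product.

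(2) We have $\CO(G)=\CO(M)[1/\delta]$. For large $m$ the matrix coefficients of $V\otimes\delta^m$ therefore lie in $\delta\CO(M)$. So the representation extends, and it sends non-units to $0$.
\end{proof}

\subsection{Local shtukas at infinite level}

We now define the corners of the diagram and its vertical arrows.

Let $K_0$ be the fraction field of the Witt vectors of $k$, and $\mathbf C$ a completed algebraic closure of $K_0$. Except in Theorem \ref{adic}, our spaces are functors on affinoid perfectoid spaces $S=\Spa(R,R^+)$ over $\mathbf C$. Working over $\mathbf C$ loses nothing, since a square of diamonds is Cartesian if it is so after a v-cover.

Let $X_S$ be the schematic Fargues--Fontaine curve of $S$. It contains the effective Cartier divisor $\infty=\operatorname{Spec}R$, along which its completion is $B^+_{\rm dR}(R)$. An element $b\in G(K_0)$ gives a $G$-torsor $\CE_b$ on $X_S$, normalized so that $p^{-1}\in\mathbb G_m(K_0)$ gives $\CO(1)$.

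Let $s$ be a section of $\CE_b$ over $X_S\setminus\infty$. At a geometric point $\Spa(C,\CO_C)\to S$ it defines a double coset $G(B^+_{\rm dR}(C))\,\lambda(\xi)\,G(B^+_{\rm dR}(C))$, where $\xi$ is a uniformizer and $\lambda$ is dominant. We call $\lambda$ the \emph{type} of $s$ at this point.

\begin{dfn}
For dominant $\mu$, let $\CM_{b,\mu}(S)$ be the set of sections of $\CE_b$ over $X_S\setminus\infty$ all of whose types are $\le\mu$. This is the moduli space of local shtukas with one leg at infinite level \cite[Lecture 23]{SW20}. If $G$ is the unit group of $M$, let $\tilde M_b(S)$ be the set of sections of $\CE_b\times^GM$ over $X_S$.
\end{dfn}

\begin{thm}[{\cite[Proposition 3.5.3]{CS}, \cite[Corollary 5.4]{Vi}}]\label{nonempty}
The torsor $\CE_b$ has a section of type $\lambda$ over some geometric point if and only if $[b]$ lies in the Kottwitz set $B(G,\lambda^{-1})$.
\end{thm}

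Recall that the elements of $B(G,\lambda^{-1})$ have Kottwitz invariant $-\lambda\in\pi_1(G)_\Gamma$, that the basic class with this invariant is one of them, and that the set increases with $\lambda$.

\begin{lem}\label{extend}
A section $s$ of $\CE_b$ over $X_S\setminus\infty$ extends to an element of $\tilde M_b(S)$ if and only if all its types are effective. The extension is unique. In particular, $\CM_{b,\mu}\subset\tilde M_b$ if $\mu$ is effective.
\end{lem}

\begin{proof}
View $s$ as a map of vector bundles $V_0\otimes\CO\to\CE_b\times^GV_0$ with a pole of order at most $m$ along $\infty$. At a point of type $\lambda$, its elementary divisors have exponents $V_0(\lambda)$. So it has no pole there exactly when $\lambda$ is effective.

Suppose this holds at all points and $m\ge1$. The polar coefficient of order $m$ lies in a finite projective $R$-module and vanishes at every geometric point. It is therefore zero, as $R$ is uniform. By descending induction $s$ has no pole. Since $X_S\setminus\infty$ is schematically dense, the extension is unique and lands in the closed subscheme $\CE_b\times^GM$.
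\end{proof}

\begin{ex}\label{exRZ}
Let $M=\Mat_h$, $\CE_b=\CE_H$ and $\mu=(1^d,0^{h-d})$. Then $\tilde M_b=\BC(\CE_H)^h$, and $\CM_{b,\mu}\subset\tilde M_b$ is the restriction to perfectoid spaces of $\CM_H^\infty\subset(\tilde H^{\ad}_\eta)^h$. See \cite[\S6.3]{SW13} and \cite[Theorem 24.2.5]{SW20}.
\end{ex}

\begin{rem}
Every pair $(G,\mu)$ fits this setting after adding a factor $\mathbb G_m$. Take a faithful representation $V$ with all entries of $V(\mu)$ at least $-m$. The closure of $\{(z^mg,z)\}$ in $\End(V)\times\mathbb A^1$ is a monoid with unit group $G\times\mathbb G_m$, for which $(\mu,1)$ is effective.
\end{rem}

\section{Weight Theory}

In this section $G$ is split. Its representations are then described by the same weights over $\Qp$ as over $\mathbb C$, and we compute over $\mathbb C$.

\subsection{Representations that detect the dominance order}

Let $V$ be irreducible of dimension $>1$. The aim of this subsection is to decide when the converse of Lemma \ref{push}(1) holds for $V$.

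\begin{dfn}
We say that $V$ \emph{detects the order} if, for dominant $\lambda,\mu$ with $\mu-\lambda\in Q^\vee$, the relation $V(\lambda)\le V(\mu)$ implies $\lambda\le\mu$. Let $Q_+$ be the monoid generated by the simple roots. A \emph{bridge of color $i$} is a pair of weights $\chi,\ \chi-\alpha_i$ of $V$ such that every weight lies in $\chi+Q_+$ or in $\chi-\alpha_i-Q_+$.
\end{dfn}

\begin{lem}\label{bridge}
The representation $V$ detects the order if and only if it has a bridge of every color.
\end{lem}

\begin{proof}
Fix $i$. Let $\omega_i\in\Fa^*$ and $\omega_i^\vee\in\Fa$ be the fundamental weight and coweight, and let $W_i$ be generated by the simple reflections $s_j$ with $j\ne i$. Call $\pr{\chi}{\omega_i^\vee}$ the \emph{level} of a weight $\chi$. A \emph{cut} is a non-empty proper set of weights that consists of all weights above some level. For a set $U$ of weights, let $\sigma_U$ be their sum, counted with multiplicities.

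Given a bridge of color $i$, the weights in $\chi+Q_+$ form a cut $U$. It is $W_i$-stable, so $\sigma_U=c\,\omega_i$ on $\Fa$. The mean level on $U$ exceeds the mean level of all weights, which is $0$, so $c>0$. For every dominant $\lambda$, the number $\pr{\sigma_U}{\lambda}$ is a partial sum of $V(\lambda)$, of length independent of $\lambda$. Thus $V(\lambda)\le V(\mu)$ gives $\pr{\omega_i}{\mu-\lambda}\ge0$. If there are bridges of all colors, it follows that $\lambda\le\mu$.

Conversely, suppose that $V$ detects the order. Let $\mu\in\Fa$ be rational, strictly dominant and injective on the set of weights. Consider the non-empty proper sets of weights of the form $U=\{\chi:\pr\chi\mu>y\}$. If $\chi\in U$ and $s_j\chi\notin U$, then $\pr{\chi}{\alpha_j^\vee}>0$. Hence $\pr{\sigma_U}{\alpha_j^\vee}\ge0$, with equality only if $s_jU=U$.

Suppose that none of these sets is $W_i$-stable. Take a large integer $a$, then a small rational $\epsilon>0$, and put
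\[\lambda=\mu+\epsilon\Big(\alpha_i^\vee-a\sum_{j\ne i}\alpha_j^\vee\Big).\]
Then $\lambda$ is dominant, orders the weights as $\mu$ does, and satisfies $\pr{\sigma_U}{\lambda}\le\pr{\sigma_U}{\mu}$ for all these $U$. The remaining partial sums are obtained by linear interpolation, so $V(\lambda)\le V(\mu)$. But $\lambda\not\le\mu$, and clearing denominators gives a contradiction.

So some $U$ is $W_i$-stable. It is then also defined by the $W_i$-average of $\mu$, which is a positive multiple of $\omega_i^\vee$. Thus $U$ is a cut.

Now choose $\mu_0\in\Fa$ with $\pr{\alpha_i}{\mu_0}=0$, and with the other $\pr{\alpha_j}{\mu_0}$ positive and linearly independent over $\mathbb Q$. There are finitely many cuts, so letting $\mu$ tend to $\mu_0$ gives a cut $U$ with
\[\min_{\chi\in U}\pr\chi{\mu_0}\ \ge\ \max_{\chi\notin U}\pr\chi{\mu_0}.\]
Call $\chi\in U$ an \emph{exit} if $\chi-\alpha_i$ is a weight outside $U$. Every exit attains the minimum above, and all exits have the same level. By the choice of $\mu_0$ there is at most one exit. Every weight lies on a path of weights that descends by simple roots from the highest weight to the lowest. Such a path leaves $U$ at an exit. So there is an exit $\chi$, and $\chi,\chi-\alpha_i$ is a bridge.
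\end{proof}

\begin{prop}\label{list}
The representation $V$ detects the order if and only if the root system and the highest weight on $\Fa$ are among the following, in Bourbaki's numbering and with $m\ge1$:
\begin{gather*}
(A_1,m\omega_1),\quad(A_2,m\omega_1),\quad(A_2,m\omega_2),\quad(A_n,\omega_1),\quad(A_n,\omega_n),\\
(B_n,\omega_1),\quad(C_n,\omega_1)\quad(n\ge2),\qquad(G_2,\omega_1),\quad(G_2,\omega_2).
\end{gather*}
\end{prop}

\begin{proof}
We first show that the two weights of a bridge $\chi,\chi-\alpha_i$ have multiplicity one. Let $E_j,F_j$ be Chevalley generators, and let $\mathcal U^+,\mathcal U^-$ be the associative algebras generated by the $E_j$ and by the $F_j$. Let $v\in V_\chi$ be an eigenvector of $E_iF_i$, and put $v'=F_iv$. For $j\ne i$ we have $F_jv=E_jv'=0$, because $\chi-\alpha_j$ and $\chi-\alpha_i+\alpha_j$ are not weights. Hence
\[\mathcal U^-v\subset\mathbb Cv+\mathcal U^-v',\qquad\mathcal U^+v'\subset\mathbb Cv'+\mathcal U^+v.\]
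Commuting $F_j$ past $\mathcal U^+$ and $E_j$ past $\mathcal U^-$ now shows that $\mathcal U^+v+\mathcal U^-v'$ is a submodule. So it equals $V$, which proves the claim.

Let $\omega$ be the highest weight. Grade $V=\bigoplus_l V^l$ by the number $l$ of simple roots subtracted from $\omega$. A principal $\mathfrak{sl}_2$ shows that the sequence $\dim V^l$ is unimodal. A bridge occupies two consecutive pieces of dimension one. So either all earlier pieces or all later pieces have dimension one.

Let $V^0,\dots,V^l$ be the maximal initial run of one-dimensional pieces. Each step in this run is a bridge, and we let $I$ be the set of their colors. The longest element $w_0\in W$ exchanges the initial and the final run. So the set of colors of all bridges is $I\cup I^*$, where $*$ is the involution $-w_0$ of the Dynkin diagram. By Lemma \ref{bridge}, we must decide when $I\cup I^*$ contains every node.

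It does in rank one, so let the rank be at least two. For $I$ to be non-empty we need $\omega=m\omega_a$. Then $I\cup I^*$ lies in the component of $a$, so we may assume that the diagram is connected. The weights of $V^2$ are the $\omega-\alpha_a-\alpha_j$ with $j$ adjacent to $a$, together with $\omega-2\alpha_a$ if $m\ge2$. So if $m\ge2$, or if $a$ is not an end node, then $I=\{a\}$. This suffices exactly in type $A_2$.

It remains to treat $\omega=\omega_a$ with $a$ an end node. The run begins by subtracting the simple roots met on walking along the diagram from $a$. It stops after a branch node, and it stops after the far end of a double edge if the diagram continues, because in both cases two different simple roots can be subtracted next. This gives the following.
\begin{itemize}
\item In rank two, in type $A_n$, and for $(B_n,\omega_1)$ and $(C_n,\omega_1)$, the set $I$ contains every node.
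\item For $(B_n,\omega_n)$ and $(C_n,\omega_n)$ with $n\ge3$ we get $I=\{n-1,n\}$, and in type $F_4$ the set $I$ has three elements. Here $I^*=I$.
\item In types $D_n$ and $E_n$, the set $I$ is one arm together with the branch node. So $I\cup I^*$ misses an arm.\qedhere
\end{itemize}
\end{proof}

\subsection{Radial characters}

In this subsection the two cocharacters are fixed and the representation varies.

Fix a $W$-invariant Euclidean norm on $X_*(T)_\BR$, and use it to identify this space with $X^*(T)_\BR$. Let $\tau=\dim T$, let $n$ be the number of positive roots, and let $\rho$ be half their sum. For $\psi=\sum c_\chi e^\chi\in\BR[X^*(T)]^W$, Weyl's formula shows that the irreducible character of highest weight $\omega$ has coefficient
\begin{equation}\label{coef}
a_\omega(\psi)=\sum_{w\in W}\sgn(w)\,c_{\omega+\rho-w\rho}.
\end{equation}
Since $(\omega,\rho-w\rho)\ge0$, only the $c_\chi$ with $|\chi|\ge|\omega|$ occur here. For an integer $L>n+\tau$ and a real number $N\ge1$, put
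\[\psi_N=\sum_{\chi\in X^*(T)}(N^2-|\chi|^2)_+^L\,e^\chi.\]
Constants below may depend on $L$, but not on $N$ or $\omega$.

\begin{lem}\label{radial}
We have $a_\omega(\psi_N)\ge0$ for all dominant $\omega$. There is $c>0$ such that $a_\omega(\psi_N)\ge cN^{-\dim G}u^{L-n}$ whenever $u=N^2-|\omega|^2\ge1$.
\end{lem}

\begin{proof}
Let $K$ be the compact form of $G_{\mathbb C}$. Extend the norm to a $K$-invariant one on the dual of its Lie algebra, and put $\Pi(\nu)=\prod_{\alpha>0}(\alpha,\nu)$. Harish-Chandra's formula \cite[Theorem 2]{HC} says that, for a constant $c_0>0$,
\[\sum_w\sgn(w)e^{(\nu,w\nu')}=c_0\,\Pi(\nu)\Pi(\nu')\int_Ke^{(\nu,g\nu')}\,dg.\]
Taking $\nu'=2t\rho$, we find $c_1>0$ such that
\[\sum_w\sgn(w)P(|\nu-w\rho|^2)=c_1\Pi(\nu)\int_K(-1)^nP^{(n)}(|\nu-g\rho|^2)\,dg\]
for $P(y)=e^{-ty}$ and all real $t$. Differentiating in $t$ gives this identity for polynomials $P$, and approximation gives it for all $P$ of class $C^n$.

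Take $P(y)=(N^2-y)_+^L$ and $\nu=\omega+\rho$. The left side is $a_\omega(\psi_N)$. The integrand is a positive multiple of $(N^2-|\omega+\rho-g\rho|^2)_+^{L-n}$, and $\Pi(\nu)\ge\Pi(\rho)>0$. This proves the first assertion. The $g$ with $|\rho-g\rho|\le1/(6N)$ form a set of measure at least a positive constant times $N^{-\dim G}$. For these $g$ we have $N^2-|\omega+\rho-g\rho|^2\ge u-\frac12\ge u/2$. This proves the second.
\end{proof}

\begin{lem}\label{tie}
If $\lambda,\mu\in X_*(T)$ are primitive and $|\lambda|=|\mu|$, then $V(\lambda)=V(\mu)$ for some almost faithful representation $V$.
\end{lem}

\begin{proof}
If $\mu\in\pm W\lambda$, the adjoint representation works, so assume that this is not the case. Scale the norm so that $|\lambda|=|\mu|=1$. Define a linear map
\[D:\BR[X^*(T)]^W\to\BR[x^{\pm1}],\qquad\sum c_\chi e^\chi\mapsto\sum c_\chi\big(x^{\pr\chi\lambda}-x^{\pr\chi\mu}\big).\]
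We seek a character in $\ker D$, and will obtain it by correcting $\psi_N$ for a large $N\in\frac12+\mathbb Z$. We write $\|\cdot\|$ for the sum of the absolute values of the coefficients, and $\deg$ for the largest absolute value of an exponent of $x$. For an integer $m$ with $|m|<N$ put $u_m=N^2-m^2$, so that $u_m\ge N/2$.

\emph{Step 1: the error.} Write $\epsilon=D\psi_N=\sum_{|m|<N}\epsilon_mx^m$. The characters with $\pr\chi\lambda=m$ are the $m\lambda+y$, where $y$ runs through a coset of the lattice $X^*(T)\cap\lambda^\perp$ in $\lambda^\perp$. Since $\lambda$ is a primitive unit vector, this lattice has the same covolume as $X^*(T)$. These characters contribute $\sum_y(u_m-|y|^2)_+^L$ to $\epsilon_m$.

The function $(1-|y|^2)_+^L$ on $\BR^{\tau-1}$ is of class $C^{L-1}$, so its Fourier transform is $O(|\zeta|^{1-L})$. By Poisson summation the contribution is
\[u_m^{L+(\tau-1)/2}\Big(\gamma+O\big(u_m^{(1-L)/2}\big)\Big),\]
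where $\gamma$ depends only on $L$, $\tau$ and the covolume. The same holds for $\mu$, with the same $\gamma$. Hence
\begin{equation}\label{error}
\epsilon_m=O\big(u_m^{(L+\tau)/2}\big),\qquad\|\epsilon\|=O(N^{L+\tau+1}).
\end{equation}

\emph{Step 2: a preimage of the error.} There is $B$ such that for each $m\in\mathbb Z$ we can choose $\chi_m\in X^*(T)$ with $\pr{\chi_m}{\lambda}=m$ and $|\chi_m-m\lambda|\le B$. Then $|\chi_m|^2\le m^2+B^2$. Define a linear map $J$ by
\[J(x^m)=\frac1{\#\{w:w\lambda=\pm\lambda\}}\sum_{w\in W}e^{w\chi_m}.\]
Choose $\theta\in(0,1)$ with $|(\lambda,\nu)|\le\theta$ for all $\nu\in(W\lambda\cup W\mu)\setminus\{\pm\lambda\}$. Then $DJ(x^m)$ is the sum of a main term and a remainder of degree at most $\theta|m|+B$ and norm at most $2|W|$. The main term is $x^m$ if $-\lambda\notin W\lambda$, and $\frac12(x^m+x^{-m})$ otherwise.

By exchanging $\lambda$ and $\mu$ at the outset, we may assume that the second case occurs only when also $-\mu\in W\mu$. In that case every element of $\im D$ is invariant under $x\mapsto x^{-1}$. So in both cases the endomorphism $\Delta=1-DJ$ of $\im D$ satisfies
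\[\deg\Delta\phi\le\theta\deg\phi+B,\qquad\|\Delta\phi\|\le2|W|\,\|\phi\|.\]
Fix a linear right inverse $J_0$ of $D$ on the finite-dimensional space of elements of $\im D$ of degree at most $1+B/(1-\theta)$. This space contains $\Delta^j\epsilon$ for $j=\lceil\log N/\log\theta^{-1}\rceil$. Put
\[\eta=J\epsilon+\eta',\qquad\eta'=J\Delta\epsilon+\dots+J\Delta^{j-1}\epsilon+J_0\Delta^j\epsilon.\]
Then $D\eta=\epsilon$. Moreover, $\eta'$ is supported on $|\chi|\le\theta N+O(1)$, and $\|\eta'\|=O(N^A\|\epsilon\|)$ for an exponent $A\ge0$ that does not depend on $L$.

\emph{Step 3: positivity.} Let $\omega$ be dominant and $u=N^2-|\omega|^2$. By \eqref{coef}, the term $\epsilon_mJ(x^m)$ contributes to $a_\omega(\eta)$ only if $|\chi_m|\ge|\omega|$. For large $N$ this forces $u\ge u_m-B^2\ge u_m/2\ge N/4$. Similarly, $\eta'$ contributes only if $u\ge(1-\theta^2)N^2/2$. Together with \eqref{error}, this shows that $a_\omega(\eta)=0$ unless $u\ge N/4$, and that in this range
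\[a_\omega(\eta)=O\big(N^{A+1}u^{(L+\tau)/2}\big).\]
Choose $L$ with $(L-\tau)/2-n>A+1+\dim G$, and then $N$ large. By Lemma \ref{radial}, $|a_\omega(\eta)|\le\frac12a_\omega(\psi_N)$ for all $\omega$.

Thus $\psi_N-\eta\in\ker D$ is a non-negative real combination of irreducible characters, in which every constituent of the adjoint representation occurs. Since $D$ is defined over $\mathbb Q$, its kernel contains a positive rational combination of the same irreducible characters. Clearing denominators gives $V$.
\end{proof}

\begin{dfn}\label{prec}
Let $\lambda,\mu$ be dominant with $\mu-\lambda\in Q^\vee$. We write $\lambda\preceq\mu$ if, for some $W$-invariant Euclidean norm, one of the following holds:
\begin{enumerate}[(a)]
\item $|\lambda|<|\mu|$;
\item $|\lambda|=|\mu|$, and $\lambda^{-1}(Z)=\mu^{-1}(Z)$ in $\mathbb G_m$ for some closed central subgroup $Z$ of $G$.
\end{enumerate}
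\end{dfn}

The central cocharacters are orthogonal to $\Fa$ for every invariant form, and $\lambda,\mu$ have the same central component. So $|\mu|^2-|\lambda|^2$ depends only on the norm on $\Fa$. If the root system is irreducible, the choice of norm is therefore irrelevant.

\begin{prop}\label{somerep}
For dominant $\lambda,\mu$ with $\mu-\lambda\in Q^\vee$, the following are equivalent:
\begin{enumerate}[(1)]
\item $V(\lambda)\le V(\mu)$ for some almost faithful representation $V$;
\item $f\lambda\le f\mu$ for some almost faithful homomorphism $f:G\to G'$;
\item $\lambda\preceq\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (1) implies (2). Assume (2). By Lemma \ref{push}(3), some invariant Euclidean norm has square $q_f$ on $\Fa$. By Lemma \ref{push}(2), $|\lambda|\le|\mu|$. If equality holds, then $f\lambda$ and $f\mu$ are conjugate, and (b) holds with $Z=\ker f$. This proves (3).

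Assume (b). If $\lambda=\mu$, then (1) is trivial. Otherwise the images of $\lambda$ and $\mu$ in $G/Z$ are non-zero, have the same quotient norm and have the same kernel. So they are the same multiple of two primitive cocharacters of equal norm. Lemma \ref{tie} for $G/Z$ gives (1).

Assume (a). After a small perturbation, the norm comes from a rational quadratic form. For a large integer $N$, Lemma \ref{radial} shows that a multiple of $\psi_N$ is the character of an almost faithful representation $V$. The lists $V(\lambda)$ and $V(\mu)$ are symmetric about $0$. So it suffices to prove $S_\lambda(z)\le S_\mu(z)$ for $z\ge0$, where
\[S_\nu(z)=N^{-2L-\tau-1}\sum_\chi(N^2-|\chi|^2)_+^L\,(\pr\chi\nu-Nz)_+.\]
For $z\ge|\lambda|$ we have $S_\lambda(z)=0$. On $[0,|\lambda|]$ the Riemann sums $S_\nu(z)$ converge uniformly to a fixed positive multiple of
\[\int_{\BR^\tau}(1-|y|^2)_+^L\,(|\nu|y_1-z)_+\,dy.\]
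On this compact interval the integral is strictly larger for $\nu=\mu$ than for $\nu=\lambda$. So (1) holds for large $N$.
\end{proof}

\section{Main Theorem}

In this section $M$ is a reductive monoid with unit group $G$, not necessarily split. A \emph{datum} is a pair $(b,\mu)$ with $\mu$ dominant and effective, and $[b]\in B(G,\mu^{-1})$.

Let $f:M\to M'$ be a homomorphism of reductive monoids. Put $b'=f(b)$, and let $\mu'$ be the dominant conjugate of $f\mu$. Then $f$ induces a map $\CE_b\times^GM\to\CE_{b'}\times^{G'}M'$, which sends a section of type $\lambda$ to one whose type is conjugate to $f\lambda$. By Lemmas \ref{push}(1) and \ref{extend} we get a commutative diagram
\begin{equation}\label{square}
\vcenter{\xymatrix{\CM_{b,\mu}\ar[r]\ar[d]&\CM_{b',\mu'}\ar[d]\\
\tilde M_b\ar[r]^{f}&\tilde M'_{b'}}}
\end{equation}
with injective vertical arrows. We denote the fiber product by $\mathcal P\subset\tilde M_b$.

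\begin{dfn}
A \emph{competitor} of $(b,\mu)$ is a dominant effective $\lambda$ with $[b]\in B(G,\lambda^{-1})$ and $\lambda\not\le\mu$.
\end{dfn}

A competitor has the same class as $\mu$ in $\pi_1(G)_\Gamma$. If $G$ is split, it therefore lies in $\mu+Q^\vee$.

\begin{thm}\label{criterion}
Diagram \eqref{square} is Cartesian if and only if $f$ is local and no competitor $\lambda$ satisfies $f\lambda\le f\mu$. If $f$ is local, then $\mathcal P(S)$ is the set of sections of $\CE_b$ over $X_S\setminus\infty$ all of whose types $\lambda$ are effective and satisfy $f\lambda\le f\mu$.
\end{thm}

\begin{proof}
Suppose that $f$ is not local, and take $e$ as in Lemma \ref{local}(1). By Theorem \ref{nonempty}, $\CM_{b,\mu}$ has a geometric point $s$. Right multiplication gives a point $se$ of $\tilde M_b$ with the same image as $s$. It is nowhere invertible, so it lies in $\mathcal P$ but not in $\CM_{b,\mu}$.

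Suppose that $f$ is local. Then the preimage of the open subscheme $\CE_{b'}$ in $\CE_b\times^GM$ is $\CE_b$. So every element of $\mathcal P(S)$ restricts to a section of $\CE_b$ over $X_S\setminus\infty$, and Lemma \ref{extend} gives the description of $\mathcal P$. By Theorem \ref{nonempty}, the types that occur in $\mathcal P$ and are not $\le\mu$ are exactly the competitors with $f\lambda\le f\mu$.
\end{proof}

\begin{thm}\label{minuscule}
Let $\mu$ be minuscule and $f$ local. Consider the condition
\begin{itemize}
\item[$(*)$] there is no simple coroot $\alpha^\vee$ killed by $f$ for which $\mu+\alpha^\vee$ is effective.
\end{itemize}
\begin{enumerate}[(1)]
\item If $(*)$ fails, then \eqref{square} is not Cartesian.
\item If $(*)$ holds, then $\CM_{b,\mu}$ is open and closed in $\mathcal P$. If moreover $\pi_1(G)\to\pi_1(G)_\Gamma\times\pi_1(G')$ is injective, then \eqref{square} is Cartesian.
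\end{enumerate}
In particular, the diagram is Cartesian whenever $f$ is almost faithful and $G$ is an inner form of a split group.
\end{thm}

\begin{proof}
(1) Let $\alpha^\vee$ violate $(*)$, and let $\lambda$ be the dominant conjugate of $\mu+\alpha^\vee$. The point $\mu$ is interior to the segment from $\mu+\alpha^\vee$ to its reflection $\mu-(\pr\alpha\mu+1)\alpha^\vee$. Hence $\mu<\lambda$, and $\lambda$ is a competitor. Since $f\lambda$ is conjugate to $f\mu$, Theorem \ref{criterion} applies.

(2) Let $\lambda\in\mu+Q^\vee$ be dominant and effective, with $f\lambda\le f\mu$. We claim that $\lambda=\mu$. Since $\mu$ is minuscule, $\mu\le\lambda$. So $\mu$ is a weight of the irreducible representation of the dual group with highest weight $\lambda$. If $\mu\ne\lambda$, then $\mu+\alpha^\vee$ is also a weight, for some simple coroot $\alpha^\vee$. It lies in the convex hull of $W\lambda$, so it is effective. Also $\alpha^\vee$ occurs in $\lambda-\mu$, so $f$ kills it by Lemma \ref{push}(4). This contradicts $(*)$.

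By Theorem \ref{criterion}, $\CM_{b,\mu}$ is therefore the locus in $\mathcal P$ where the type has the same class as $\mu$ in $\pi_1(G)$. This class is locally constant \cite[Proposition III.3.6]{FS}. Finally, every type occurring in $\mathcal P$ has the same image as $\mu$ in $\pi_1(G)_\Gamma\times\pi_1(G')$.
\end{proof}

\begin{rem}
The hypothesis on $\pi_1$ cannot be omitted. Let $M\subset\Mat_2$ be the multiplicative monoid of a quadratic field extension of $\Qp$, and $\mu=(1,0)$. Then $(0,1)$ is a competitor that becomes conjugate to $\mu$ in $\GL_2$.
\end{rem}

\begin{cor}\label{RZ}
Let $H$ have height $h$ and any dimension $d$, and let $f:\GL_h\to\GL_N$ be a non-constant polynomial representation. Then \eqref{schur} is Cartesian if and only if $f$ is non-trivial on $\SL_h$ or $d\le1$.
\end{cor}

\begin{proof}
We are in the situation of Example \ref{exRZ}. We have $\det\circ f=\det^m$ with $m>0$, so $f:\Mat_h\to\Mat_N$ is local. If $f$ is non-trivial on $\SL_h$, it kills no coroot and $(*)$ holds. Otherwise it kills all coroots. The vector $(1^d,0^{h-d})+e_i-e_{i+1}$ is effective exactly when $i+1\le d$. So in this case $(*)$ holds exactly when $d\le1$.
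\end{proof}

When $d=1$, all four corners of \eqref{wedge} are adic spaces in the sense of \cite{SW13}, so we can also test on algebras that are not perfectoid. The group $\wedge^rH$ exists over $k$ for every $p$. Indeed, on the covariant Dieudonn\'e module $\mathbb D(H)$ the Verschiebung has elementary divisors $(p,1,\dots,1)$. Its $r$-th exterior power therefore makes $\wedge^r\mathbb D(H)$ the Dieudonn\'e module of a group $\wedge^rH$ of dimension $\binom{h-1}{r-1}$, and $\CE_{\wedge^rH}=\wedge^r\CE_H$.

\begin{thm}\label{adic}
Let $d=1$ and $1\le r\le h$. For every prime $p$, diagram \eqref{wedge} is a Cartesian diagram of adic spaces over $K_0$.
\end{thm}

\begin{proof}
We first construct $\Lambda_r$. By \cite[Proposition 3.1.3]{SW13} and the splitting of the \'etale part, $\tilde H^h$ is over $k$ a filtered union of spectra of quotients of perfect rings by finitely generated ideals. For such a ring $R$ we have $\tilde H(R)=(\mathbb D(H)\otimes B^+_{\rm cris}(R))^{F=p}$ by \cite[Theorem A]{SW13}, and likewise for $\wedge^rH$. So wedge products define $\Lambda_r$ over $k$. It lifts to the Witt vectors because $\tilde H(R)=\tilde H(R/p)$ when $p$ is nilpotent in $R$, and it passes to generic fibers.

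For a point $s$ of $(\tilde H^{\ad}_\eta)^h$ over a complete affinoid algebra $(R,R^+)$, let $A(s)\in\Mat_h(R)$ be the matrix of quasi-logarithms. On perfectoid algebras it is the restriction of $s$ to $\infty$ (see \cite[\S2.3]{He}), so there $A(\Lambda_rs)=\wedge^rA(s)$. The space $(\tilde H^{\ad}_\eta)^h$ is covered by affinoids whose rings inject into their completed base changes to $\mathbf C$, and these are perfectoid. So the identity holds for every $(R,R^+)$. For the same reason, $\Lambda_r$ agrees with the morphism of \cite{He} when $p$ is odd.

By \cite[Lemma 6.3.6]{SW13}, for any $p$-divisible group, $s$ lies in the tower if and only if
\begin{enumerate}[(a)]
\item it does so at every geometric point, and
\item the cokernel of $A(s)$ is projective, of rank equal to the dimension of the group.
\end{enumerate}
By Corollary \ref{RZ}, (a) holds for $s$ if and only if it holds for $\Lambda_rs$. Assume that it does. Then the minors of $A(s)$ of size $h-1$ have no common zero, so they generate the unit ideal of $R$.

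We finish with the computation of \cite[\S2.1]{He}. Over each local ring of $R$, the matrix $A(s)$ is equivalent to $\operatorname{diag}(1,\dots,1,a)$ for some $a$. Then $\wedge^rA(s)$ is equivalent to a diagonal matrix with $\binom{h-1}{r}$ entries $1$ and $\binom{h-1}{r-1}$ entries $a$. So for both $s$ and $\Lambda_rs$, condition (b) says that $a=0$ in every local ring. Hence $\CM_H^\infty$ is the preimage of $\CM^\infty_{\wedge^rH}$.
\end{proof}

We turn to arbitrary bounds.

\begin{thm}\label{allbounds}
Suppose that $G$ is split and that the effective cone has non-empty interior, as it does for $\Mat_h$. Let $f:M\to\End(V)$ be local, with $V$ irreducible of dimension $>1$. Then \eqref{square} is Cartesian for every datum $(b,\mu)$ if and only if $V$ is on the list of Proposition \ref{list}.
\end{thm}

\begin{proof}
If $V$ detects the order, no competitor satisfies $V(\lambda)\le V(\mu)$, and Theorem \ref{criterion} applies.

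Otherwise choose dominant $\lambda\not\le\mu$ with $\mu-\lambda\in Q^\vee$ and $V(\lambda)\le V(\mu)$. Summing an interior lattice point of the effective cone over $W$ gives a central cocharacter in the interior. Adding a large multiple of it to $\lambda$ and $\mu$ makes both effective and preserves the relations above. Let $[b]$ be the basic class of $B(G,\mu^{-1})$. Then $\lambda$ is a competitor of $(b,\mu)$, and the diagram is not Cartesian.
\end{proof}

\begin{thm}\label{allreps}
Suppose that $G$ is split, and let $(b,\mu)$ be a datum. Then \eqref{square} is Cartesian for every local, almost faithful $f:M\to M'$ if and only if no competitor $\lambda$ satisfies $\lambda\preceq\mu$ in the sense of Definition \ref{prec}.
\end{thm}

\begin{proof}
The condition is sufficient by Proposition \ref{somerep} and Theorem \ref{criterion}. Conversely, let $\lambda\preceq\mu$ be a competitor. Proposition \ref{somerep} gives an almost faithful $V$ with $V(\lambda)\le V(\mu)$. Both properties survive a twist by $\delta^m$, since $\delta$ kills $Q^\vee$. By Lemma \ref{local}(2), such a twist extends to a local homomorphism $M\to\End(V)$. Its diagram is not Cartesian, by Theorem \ref{criterion}.
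\end{proof}

\begin{ex}
Let $M=\Mat_4$ and $\CE_b=\CO(3/2)^2$. For $\mu=(2,2,2,0)$ the diagram of $\wedge^2$ is not Cartesian, because $\mu$ and its competitor $(3,1,1,1)$ both have image $(4,4,4,2,2,2)$.

For $\mu=(3,3,0,0)$, every competitor is longer than $\mu$ except $\lambda=(4,1,1,0)$, which has the same length. At a primitive cube root of unity, $\mu$ is trivial and $\lambda$ is not central. So $\lambda\not\preceq\mu$, and the diagram is Cartesian for every polynomial representation that is non-trivial on $\SL_4$.
\end{ex}

\begin{rem}
One may instead require the types in the top row to be exactly $\mu$ and $\mu'$. The proofs of Theorems \ref{criterion} and \ref{allbounds} then show that the diagram of $\wedge^r$ is Cartesian for all data if and only if every multiset of $h$ integers is determined by its $r$-fold sums. This is Moser's problem, surveyed in \cite{Fo}. For $r=2$ it holds exactly when $h$ is not a power of $2$ \cite{SS}.
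\end{rem}

Finally, let $\Gr_{b,\mu}(S)$ be the set of isomorphism classes of $G$-torsors $\CF$ on $X_S$ equipped with an isomorphism to $\CE_b$ away from $\infty$, of type $\le\mu$. For minuscule $\mu$ this is a flag variety \cite[Proposition 19.4.2]{SW20}. Taking $\CF$ trivial defines the period morphism $\CM_{b,\mu}\to\Gr_{b,\mu}$. It is suggested in \cite{He} that the diagram of period morphisms should become Cartesian once group actions are taken into account.

\begin{prop}
If $f$ is almost faithful, the following diagram of pro-\'etale sheaves is Cartesian for every datum:
\[\xymatrix{\CM_{b,\mu}\times^{G(\Qp)}G'(\Qp)\ar[r]\ar[d]&\CM_{b',\mu'}\ar[d]\\
\Gr_{b,\mu}\ar[r]&\Gr_{b',\mu'}}\]
\end{prop}

\begin{proof}
The locus where a $G$-torsor is trivial at geometric points is open, and over it the trivializations form a pro-\'etale $G(\Qp)$-torsor \cite[Theorem III.2.4]{FS}. So the upper left corner and the fiber product are $G'(\Qp)$-torsors over two open subspaces of $\Gr_{b,\mu}$, and the map between them is equivariant. It remains to show that, at a geometric point, $\CF$ is trivial if $f_*\CF$ is.

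Write $\CF=\CE_c$, using \cite{Fa}. The Kottwitz invariant of $c$ is that of $b$ plus the class of $\mu$ \cite[Lemma 3.5.5]{CS}, so it is zero. If $f_*\CF$ is trivial, the Newton cocharacter of $c$ factors through $\ker f$ and is thus central. So $c$ is basic with trivial Kottwitz invariant, and $\CF$ is trivial.
\end{proof}

\begin{thebibliography}{99}
\footnotesize
\bibitem{BNS} A. Bouthier, B. C. Ng\^o and Y. Sakellaridis, \emph{On the formal arc space of a reductive monoid}, Amer. J. Math. 138 (2016).
\bibitem{CS} A. Caraiani and P. Scholze, \emph{On the generic part of the cohomology of compact unitary Shimura varieties}, Ann. of Math. 186 (2017).
\bibitem{DW} A. H. Dooley and N. J. Wildberger, \emph{Harmonic analysis and the global exponential map for compact Lie groups}, Funct. Anal. Appl. 27 (1993).
\bibitem{Fa} L. Fargues, \emph{$G$-torseurs en th\'eorie de Hodge $p$-adique}, Compos. Math. 156 (2020).
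\bibitem{FS} L. Fargues and P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.
\bibitem{Fo} D. V. Fomin, \emph{Is the multiset of $n$ integers uniquely determined by the multiset of its $s$-sums?}, arXiv:1709.06046.
\bibitem{HC} Harish-Chandra, \emph{Differential operators on a semisimple Lie algebra}, Amer. J. Math. 79 (1957).
\bibitem{He} S. M. H. Hedayatzadeh, \emph{A Cartesian diagram of Rapoport--Zink towers over universal covers of $p$-divisible groups}, arXiv:1908.09877.
\bibitem{LRVW} J. Louren\c co, T. Richarz, E. Viehmann and T. Wedhorn, \emph{Moduli descriptions of v-sheaf local models}, arXiv:2610.17878.
\bibitem{NO} K. Nakamoto and Y. Omoda, \emph{The classification of thick representations of simple Lie groups}, arXiv:2008.12437.
\bibitem{PR} G. Pappas and M. Rapoport, \emph{On integral local Shimura varieties}, arXiv:2204.02829.
\bibitem{Re} L. E. Renner, \emph{Linear algebraic monoids}, Encyclopaedia Math. Sci. 134, Springer, 2005.
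\bibitem{SW13} P. Scholze and J. Weinstein, \emph{Moduli of $p$-divisible groups}, Camb. J. Math. 1 (2013).
\bibitem{SW20} P. Scholze and J. Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Ann. of Math. Stud. 207, Princeton, 2020.
\bibitem{SS} J. L. Selfridge and E. G. Straus, \emph{On the determination of numbers by their sums of a fixed order}, Pacific J. Math. 8 (1958).
\bibitem{Sh} X. Shen, \emph{On some generalized Rapoport--Zink spaces}, arXiv:1611.08977.
\bibitem{Vi} E. Viehmann, \emph{On Newton strata in the $B^+_{\rm dR}$-Grassmannian}, Duke Math. J. 173 (2024), arXiv:2101.07510.
\bibitem{We} J. Weinstein, \emph{Semistable models for modular curves of arbitrary level}, Invent. Math. 205 (2016).
\end{thebibliography}

\end{document}
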